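# Stable ε-Kernels with Polylogarithmic Update Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $\varepsilon$-kernel of a set $P$ of $n$ points in $\mathbb R^d$ is a subset that preserves the extent of $P$ in every direction, up to $\varepsilon$ times the width in that direction. A dynamic kernel is stable if each insertion or deletion in $P$ changes $O(1)$ of its points. Agarwal, Phillips, and Yu maintain a stable kernel of the worst-case optimal size $O(1/\varepsilon^{(d-1)/2})$ in $O(\log n+1/\varepsilon^{(d-1)/2})$ time per update. For every fixed $d$, we reduce the update time to $O(\log n+\log^{O(1)}(1/\varepsilon))$, with the same size and stability. The algorithm is deterministic and its bounds hold in the worst case. To our knowledge, a polylogarithmic dependence on $1/\varepsilon$ was not known for kernels of this size in general dimension, even without stability.

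## 1 Introduction

A common way to handle a large geometric data set is to replace it with a *coreset*, a small subset on which the quantity of interest has almost the same value. When the data change, the coreset has to follow. Three costs then matter: the size of the coreset, the time needed to update it, and the number of its points that change. The last cost is passed on to every data structure built on the coreset. We show that for extent measures all three can be small at once.

**ε-kernels.** For a finite set $P\subset\mathbb R^d$ and $u\in\mathbb S^{d-1}$, let $h(P,u)=\max_{p\in P}\langle p,u\rangle$, and let $\omega(P,u)=h(P,u)+h(P,-u)$ be the directional width. A subset $K\subseteq P$ is an *$\varepsilon$-kernel* if
$$h(P,u)-h(K,u)\le\varepsilon\,\omega(P,u)\qquad\text{for all }u\in\mathbb S^{d-1}.$$
Throughout, $d\ge2$ is a constant and $0<\varepsilon\le1/2$. Kernels are due to Agarwal, Har-Peled, and Varadarajan [1]. Every set has one of size $O(1/\varepsilon^{(d-1)/2})$, and points on a sphere show that this bound is tight. Fast static constructions were given by Chan [7, 9] and by Arya, da Fonseca, and Mount [3]. The last takes $O(n\log(1/\varepsilon)+1/\varepsilon^{(d-1)/2+\alpha})$ time for any fixed $\alpha>0$.

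**Dynamic stability.** Following Agarwal, Phillips, and Yu [2], we call a dynamic kernel *stable* if every update of $P$ changes $O(1)$ of its points. The table lists the known bounds, omitting constant factors.

| Reference | Size | Update time | Stable |
|---|---|---|---|
| [1] | $1/\varepsilon^{(d-1)/2}$ | $((\log n)/\varepsilon)^{O(d)}$ | no |
| [8] | $1/\varepsilon^{(d-1)/2}$ | $(\log n)/\varepsilon^{(d-1)/2}+1/\varepsilon^{d-3/2}$ | no |
| [2] | $1/\varepsilon^{d-1}$ | $\log n+\log(1/\varepsilon)$ | yes |
| [2] | $1/\varepsilon^{(d-1)/2}$ | $\log n+1/\varepsilon^{(d-1)/2}$ | yes |
| This paper | $1/\varepsilon^{(d-1)/2}$ | $\log n+\log^{O(1)}(1/\varepsilon)$ | yes |

The earlier structures either square the optimal size or spend at least as much time on an update as it takes to write down the whole kernel. The same time barrier applies to the general method of Henzinger and Kale [13], which reruns a static construction at each update. We prove the following.

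**Theorem 1.** *For every fixed $d$ there is a constant $c$ such that a stable $\varepsilon$-kernel of size $O(1/\varepsilon^{(d-1)/2})$ of a set of $n$ points in $\mathbb R^d$ can be maintained deterministically, in $O(\log n+\log^c(1/\varepsilon))$ worst-case time per insertion or deletion.*

We work on the real RAM. The set starts empty, and every insertion creates a new item, even if its coordinates have occurred before.

**Techniques.** Each point left out of the kernel receives a *certificate*, a constant number of other points that make it redundant. We find certificates by running an integer cutting-plane method for all points simultaneously, and we rebuild them on logarithmically many time scales. The obstacle to stability is that a point can occur in certificates on every scale, so its deletion could force logarithmically many points into the kernel. We therefore use two kinds of dependence. A point is indispensable to only $O(1)$ others, all on one scale. Any other point that relies on it has many disjoint certificates, and can wait to be dealt with.

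Several ingredients come from earlier work. The reduction to nearest neighbors of grid points goes back to Dudley and to Bronshteyn and Ivanov; see [1, 7]. From [2] we take the use of peeled outer points as a shield and the assignment of distinct representatives to grid points. Cutting at central lattice points is a known method in integer optimization [6], and related fixed-dimensional lattice algorithms appear in recent work on min-plus convolution [10]. In one dimension, comparing two functions at a central point and halving the domain of the loser is the folklore Li Chao tree. Rebuilding in the background is standard [14], and Lemma 6 is the cup-game argument of Dietz and Sleator [11].

## 2 Certificates

This section describes the static part of the algorithm, in three modules. The first reduces the kernel property to comparisons on a grid. The second finds many interchangeable certificates for a constant fraction of the points. The third arranges these certificates so that few points depend strongly on any one point.

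Let $n\ge2$ be an upper bound on the number of points, and set $\ell=\lceil\log_2(n/\varepsilon)\rceil$. The notation $\tilde O(\cdot)$ hides a factor $\ell^{O(1)}$. We use the following known facts, in each of which the dimension is fixed.

- **(T1)** [4, 1] If the affine hull of $X$ has dimension $d'$, one can find in $O(|X|)$ time an affine bijection from it to $\mathbb R^{d'}$ under which $X$ lies in $[-1,1]^{d'}$ and has width $\Omega(1)$ in every direction of $\mathbb R^{d'}$.
- **(T2)** [1, 8] For a dynamic set $X$ of at most $n$ points, one can maintain in $\tilde O(1)$ time per update a subset $Z$ of size $O(1)$ with $\omega(X,u)\le2\omega(Z,u)$ for all $u$.
- **(T3)** (Barvinok [5]) The integer points of a rational polytope can be counted in time polynomial in its bit length.
- **(T4)** (Dillon and Soberón [12], extending Doignon's theorem) Let $\mathcal F$ be a finite family of convex sets in $\mathbb R^e$, and let $j\ge1$. If the intersection of every $4^e$ or fewer members contains $j$ collinear integer points, then so does $\bigcap\mathcal F$.
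- **(T5)** (Centerpoint theorem) For any multiset of $r$ points in $\mathbb R^e$, there is a point $v$ such that every closed halfspace containing $v$ contains at least $r/(e+1)$ of them. For rational input, linear programming finds a rational such $v$ in polynomial time.

**A grid of test points.** Fix a nonempty set $X$ of at most $n$ points and an accuracy $\delta\in[\varepsilon/(4\ell),\varepsilon]$. Apply (T1), regarding $\mathbb R^{d'}$ as a coordinate subspace of $\mathbb R^d$. Let $G=\lceil C_0/\sqrt\delta\,\rceil$ for a large constant $C_0$. Round each $p\in X$ to a nearest point $\hat p\in[-1,1]^d$ whose coordinates are multiples of $1/G^2$. Binary search does this in $O(\ell)$ time.

On each facet of $[-2,2]^d$, take the points whose coordinates are multiples of $1/G$, and identify them with $\{0,\dots,4G\}^{d-1}$. Let $B$ be the disjoint union of these $2d$ grids, and let $m=|B|=O(1/\delta^{(d-1)/2})$. The *score* of $p$ at $b$ is
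$$g_p(b)=\|\hat p\|^2-2\langle\hat p,b\rangle=\|\hat p-b\|^2-\|b\|^2 .$$
This is an affine function of $b$ whose coefficients have $O(\ell)$ bits.

**Lemma 1.** *Let $K\subseteq Y\subseteq X$. Suppose that, for every $b\in B$, the set $K$ contains a point minimizing $g_p(b)$ over $p\in Y$. Then $h(Y,u)-h(K,u)\le\delta\,\omega(X,u)$ for all $u$.*

*Proof.* The conclusion is affinely invariant, so it suffices to consider a unit vector $u\in\mathbb R^{d'}$ after the transformation. Let $p\in Y$ be extreme in direction $u$, and put $\gamma=\sqrt d/G\le1/2$. The ray from $\hat p$ in direction $u$ travels a distance of at least $1$ before leaving $[-2,2]^d$. Some $b\in B$ is within $\gamma$ of its exit point. Hence $b-\hat p=\alpha u+w$, where $w\perp u$, $\alpha\ge1/2$, and $\|w\|\le\gamma$. If $q\in K$ is a minimizer for $b$, then
$$\langle b-\hat q,u\rangle\le\|b-\hat q\|\le\|b-\hat p\|\le\alpha+\gamma^2 .$$
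Thus $\langle\hat p-\hat q,u\rangle\le\gamma^2$, and $\langle p-q,u\rangle=O(1/G^2)$. Since $\omega(X,u)=\Omega(1)$, the claim follows for large $C_0$. ∎

We say that $Q\subseteq X$ is a *certificate* for $p$, with *exceptions* $E(p)\subseteq B$, if for every $b\in B\setminus E(p)$ some $q\in Q$ satisfies $g_q(b)\le g_p(b)$. The number of exceptions is controlled by a positive integer parameter $\lambda=\tilde O(1)$. Set
$$a=d\,2^{d+1}(\lambda-1),\qquad \Lambda=2d\,a^{d-1}.$$
We will always have $|E(p)|\le\Lambda$. In particular, there are no exceptions when $\lambda=1$.

**Central grid points.** A *region* is a subset of $B$ defined by $\tilde O(1)$ linear inequalities with rational coefficients of $\tilde O(1)$ bits. Strict inequalities are allowed, since on a lattice they can be replaced by weak ones. By (T3) we can count the points of a region in $\tilde O(1)$ time. By repeated bisection we can also list them in $\tilde O(1)$ time each.

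Call a point $z$ of a region $S$ *central* if every affine function that is nonpositive at $z$ is nonpositive on at least $|S|/(d\,2^{d+2})$ points of $S$.

**Lemma 2.** *If a region $S$ has more than $a$ points, then $\lambda$ distinct central points of $S$ can be found in $\tilde O(1)$ time.*

*Proof.* Let $S'$ be the largest intersection of $S$ with one of the $2d$ grids. It is the set of integer points of a convex set, and $|S'|\ge|S|/(2d)>2^d(\lambda-1)$. For $z\in S'$, define
$$\rho(z)=|\{x\in S' : 2z-x\in S'\}|.$$
An affine function that is nonpositive at $z$ is nonpositive at $x$ or at $2z-x$. It is therefore nonpositive on at least $\rho(z)/2$ points of $S'$. So $z$ is central whenever $\rho(z)\ge|S'|/2^d$.

The sum of $\rho$ over $S'$ counts the ordered pairs of points of $S'$ that are congruent modulo $2$. By the Cauchy–Schwarz inequality, it is at least $|S'|^2/2^{d-1}$. Suppose that we have found a set $Z$ of fewer than $\lambda$ central points. They contribute at most $|Z||S'|\le|S'|^2/2^d$ to the sum. Hence the average of $\rho$ over $S'\setminus Z$ is at least $|S'|/2^d$.

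For any box, we can compute both the number of points of $S'\setminus Z$ in the box and the sum of $\rho$ over them. To do so, apply (T3) in dimensions $d-1$ and $2(d-1)$, and subtract the contribution of $Z$. Start with the whole grid and halve the box $O(\ell)$ times, always keeping a half that meets $S'\setminus Z$ and in which the average has not decreased. We end at a new central point. ∎

**Interchangeable certificates.** Let $s=\tilde O(1)$ be a positive integer. A *strand* is a set of at most $d+2$ points, and a *bundle* is a list of $s$ pairwise disjoint strands.

**Lemma 3.** *There are positive integers $C_1,k$ and a constant $\beta\in(0,1/2]$, depending only on $d$, with the following property. Given $X'\subseteq X$ of size $N\ge C_1ms\ell^2/\lambda$, we can compute in $\tilde O(N)$ time a set $Y\subseteq X'$ with $|Y|\ge\beta N$, and pairwise disjoint bundles in $X'\setminus Y$, such that:*

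1. *Each $p\in Y$ is assigned, as a client, to at most $k$ bundles. Each bundle has at most $s$ clients.*
2. *Each $p\in Y$ has an explicitly listed set $E(p)$ of size at most $\Lambda$. Any union of one strand from each of its bundles is a certificate for $p$ with exceptions $E(p)$.*

*Proof.* Choose an integer $\mu=\Theta(\ell)$ with $m\,(1-1/(d2^{d+2}))^\mu<1$, and set
$$r=(d+2)^2s\mu,\qquad R=(4\mu+1)r=O(s\ell^2).$$
We work in rounds on a set $W$, initially $X'$, for as long as $|W|\ge N/2$. A round has three steps.

*Cutting.* Every $p\in W$ starts with the region $S(p)=B$. Some points will be *retired*. A point that is not retired is *active* if $|S(p)|>a$, and *finished* otherwise. Each active point nominates $\lambda$ central points of its current region.

While some $b\in B$ is nominated by at least $R$ active points, take $R$ of them and retire the $r$ with the smallest scores at $b$. View the score functions of these $r$ points as vectors in $\mathbb R^{d+1}$, and let the affine function $v$ be their centerpoint.

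From these $r$ points, extract $s\mu$ disjoint strands, each having $v$ in the convex hull of its score functions. This can be done greedily. Fewer than $s\mu$ strands use fewer than $r/(d+2)$ points, so by (T5) the function $v$ is still in the convex hull of the rest. Carathéodory's theorem then supplies another strand.

Now *cut* each of the other $R-r$ points $p$ by $v$, that is, set
$$S(p)\leftarrow\{b'\in S(p): g_p(b')<v(b')\}.$$
Since $v(b)\le g_p(b)$ and $b$ was central, this removes at least a $1/(d2^{d+2})$ fraction of $S(p)$. Thus no point is cut more than $\mu$ times.

Each function $v$ makes $4\mu r$ cuts. Hence at most $|W|/(4r)$ functions are created, and at most $|W|/4$ points retire. When the process stops, fewer than $mR/\lambda$ points are active. This is at most $|W|/4$ if $C_1$ is large. So at least $|W|/2$ points are finished.

*Pruning.* Fix a finished point $p$ and one of the $2d$ grids. The cuts of $p$ leave at most $a$ points of this grid. By (T4), some $4^{d-1}$ or fewer of these cuts already leave no $a+1$ collinear grid points. They then leave at most $a^{d-1}$ grid points. This is immediate for $a=0$. For $a\ge1$, two distinct points congruent modulo $a$ would span a segment containing $a+1$ grid points.

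Find cuts leaving at most $a^{d-1}$ points in each grid by exhaustive search. In all, $p$ *keeps* at most $k=2d\,4^{d-1}$ cuts. Let $E(p)$ be the region that they define, so $|E(p)|\le\Lambda$. If $b\notin E(p)$, then $v(b)\le g_p(b)$ for some kept $v$, and every strand of $v$ contains a point $q$ with $g_q(b)\le v(b)$. Therefore any choice of one strand from each kept function gives a certificate.

*Balancing.* Scan the finished points. Accept $p$ if each of its kept functions is kept by fewer than $s\mu$ previously accepted points. Let $y$ be the number of accepted points. At most $ky/(s\mu)$ functions reach the limit, and each of them has cut fewer than $R$ points. Consequently
$$|W|/2\le y+\frac{kyR}{s\mu}=O(\mu y).$$

Divide the strands of each function $v$ into $\mu$ bundles. If $y_v\le s\mu$ accepted points keep $v$, distribute them among $\lceil y_v/s\rceil$ of these bundles, at most $s$ to a bundle. The number of points in the bundles used is at most
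$$(d+2)s\left(\frac{ky}{s}+\frac{|W|}{4r}\right)=O(y+|W|/\mu)=O(y).$$
Add the accepted points to $Y$. Remove them and the used bundles from $W$, and begin the next round.

A round takes $\tilde O(N+m)=\tilde O(N)$ time and accepts $\Omega(N/\mu)$ points, so there are $O(\mu)$ rounds. In total more than $N/2$ points are removed, and a constant fraction of them belong to $Y$. ∎

**Thinning the bundles.** A point in a bundle supports up to $s$ clients, and each client has $s$ disjoint certificates. For stability we need the first number to be much smaller than the second. We achieve this by stacking several applications of Lemma 3 and using geometrically fewer strands toward the top of the stack.

Let $\Delta=\lceil\beta^{-2}\rceil$ and $s_j=\ell\Delta^{j-1}$. Let $D$ be the least index with $s_D\ge C_2\ell^8$, and from now on set $s=s_D$. Thus $D=O(\log\ell)$. The large constant $C_2$ will be fixed in Lemma 6.

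One *phase* operates on a set $X_0\subseteq X$ with $|X_0|\ge C_1ms^2\ell^2/\lambda$. For $j=0,\dots,D-1$, apply Lemma 3 to $X_j$. This gives a set of clients $X_{j+1}$ and a family $\mathcal B_j$ of bundles in $X_j\setminus X_{j+1}$. The size hypothesis holds each time because $\beta^{D-1}\ge s^{-1/2}$. Set $H_D=X_D$, so that $|H_D|\ge\beta|X_0|/\sqrt s$.

For $1\le j<D$ we choose $s_j$ strands from each bundle of $\mathcal B_j$, and let $H_j$ be the union of the chosen strands. We require that
$$\text{every bundle of }\mathcal B_{j-1}\text{ has }O(s_j)\text{ clients in }H_j.\tag{1}$$
For $j=D$ this holds automatically.

For $j<D$, split each bundle of $\mathcal B_j$ into $s_j$ groups of $s/s_j$ strands. Consider choosing one strand from each group, uniformly and independently. For $U\in\mathcal B_{j-1}$, let $Z_U$ be the number of its clients that are chosen. This is a sum of independent integer variables in $[0,d+2]$, and its mean is at most $s_j$. Since $2^z\le1+2^{d+2}z$ for such integers $z$,
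$$\mathbf E\sum_{U}2^{Z_U}\le n\exp(2^{d+2}s_j).$$
Fix the choices one group at a time, never increasing the conditional expectation. At the end, $Z_U\le\ell+2^{d+3}s_j$ for every $U$, which gives (1). The conditional expectation of each term is a product of at most $s$ nontrivial factors, and each group affects $\tilde O(1)$ terms. So this takes $\tilde O(|X_0|)$ time.

The points of $H_1\cup\dots\cup H_D$ are declared *hidden*. They receive certificates in one of two ways.

- Let $1\le j<D$. By (1), a bundle of $\mathcal B_j$ has $O(s_{j+1})=O(s_j)$ clients in $H_{j+1}$. Distribute them evenly among its $s_j$ chosen strands. The strands received by $p\in H_{j+1}$ form a certificate contained in $H_j$. Its members are the *parents* of $p$, and $p$ is their *child*. Each point has $O(1)$ children.
- The points of $H_1$ are called *roots*. The $i$th certificate of a root, for $1\le i\le s$, is the union of the $i$th strands of its bundles in $\mathcal B_0$. The members of these certificates are its *guards*. They lie in $X_0\setminus X_1$, so they are not hidden in this phase. By (1), each point guards $O(\ell)$ roots of this phase.

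Starting from $X$, we run phases on the points not yet hidden, for as long as enough of them remain. There are $O(\sqrt s\,\ell)$ phases. The points that are never hidden are *visible*. Give a point of $H_j$ in phase $i$ the *rank* $(i,-j)$, ordered lexicographically, and rank the visible points above all others.

Finally, say that a hidden point $p$ *depends on* $q$ if $q$ can be reached from $p$ by following zero or more parent pointers and then at most one guard pointer. In particular, $p$ depends on itself. Parent chains have length less than $D$, and the degrees along them are constant in both directions. So a point has $2^{O(D)}=\tilde O(1)$ ancestors and descendants. We have proved the following.

**Lemma 4.** *In $\tilde O(|X|+m)$ time we can divide $X$ into visible and hidden points, and give each hidden point $p$ a set $E(p)$ of at most $\Lambda$ exceptions, so that:*

- **(P1)** *Fewer than $C_1ms^2\ell^2/\lambda$ points are visible.*
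- **(P2)** *A hidden point that is not a root has a certificate consisting of $O(1)$ hidden points, its parents. Every point has $O(1)$ children.*
- **(P3)** *A root has $s$ pairwise disjoint certificates, formed by its guards. Every point guards $O(\sqrt s\,\ell^2)$ roots.*
- **(P4)** *The parents and guards of a point have higher rank than the point itself.*
- **(P5)** *A hidden point depends on $\tilde O(1)$ points, and $\tilde O(1)$ hidden points depend on any given point. Both sets can be listed in $\tilde O(1)$ time.*

*The constants in (P2) and (P3) do not depend on $C_2$.*

## 3 Dynamic Stability

We now prove Theorem 1. We first assume that the bound $n$ is known in advance and aim for $\tilde O(1)$ update time. We describe a schedule for rebuilding the certificates, then a procedure that keeps a stable kernel for a short period, and then the transition from one period to the next. A final composition gives the stated dependence on $n$.

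Let $P_t$ be the point set after $t$ updates, with $P_t=\emptyset$ for $t\le0$. Its points are *alive* at time $t$. We keep a log of the updates and record the insertion and deletion times of each point.

**Epochs and blocks.** Set
$$\tau=\lceil1/\varepsilon^{(d-1)/2}\rceil,\qquad L=\max\{1,\lceil\log_2(n/\tau)\rceil\}\le\ell .$$
For $0\le i\le L$, the *epochs of level $i$* are the time intervals $[j2^i\tau,(j+1)2^i\tau)$ with $j\ge0$. An epoch $I$ starting at time $T$ has *snapshot time* $\sigma_I=T-2|I|$.

Each epoch has a static structure, its *block*, in which some points are hidden. We say that $I$ *holds* $p$ at time $t\ge\sigma_I$ if $p$ is hidden in the block of $I$ and all the points on which it depends there are alive. Once a point ceases to be held by $I$, it is never held by $I$ again.

The blocks are defined from level $L$ downward. The input of the block of $I$ is
$$X_I=\{p\in P_{\sigma_I}:\text{no epoch strictly containing }I\text{ holds }p\text{ at time }\sigma_I\}.$$
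We first peel off a shield. Repeat the following $3|I|$ times, or until no point is left: take the set $Z$ of (T2) for the remaining points of $X_I$, and remove it. Let $X_I^\circ$ be the set that remains.

Suppose that $X_I^\circ\neq\emptyset$ and $t\in I$. Fewer than $3|I|$ deletions have occurred since $\sigma_I$, so one of the peeled sets is entirely alive. Therefore
$$\omega(X_I^\circ,u)\le2\,\omega(P_t,u)\qquad\text{for all }t\in I\text{ and all }u.\tag{2}$$

The block is obtained by applying Lemma 4 to $X_I^\circ$, with its own transformation and grid. The parameters depend on the level:
$$\delta_0=\varepsilon/4,\quad\lambda_0=C_1s^2\ell^2;\qquad\quad \delta_i=\varepsilon/(4L),\quad\lambda_i=1\quad(i\ge1).$$
Thus exceptions occur only at level $0$. Let $V_I$ consist of the shield and the visible points. By (P1), $|V_I|=\tilde O(|I|)$ at every level, and $|V_I|=O(\tau)$ at level $0$.

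**Lemma 5.** *With $\tilde O(1)$ worst-case time per update, the block of every epoch $I$ can be completed by time $\sigma_I+|I|$.*

*Proof.* Blocks with $\sigma_I\le0$ are empty. For the others, we show that $X_I$ can be listed in $\tilde O(|I|)$ time from information available at time $\sigma_I$. At level $L$ we have $X_I=P_{\sigma_I}$ and $n\le|I|$. It then suffices to copy the preceding snapshot of that level and replay $|I|$ updates.

Otherwise, let $J$ be the epoch one level higher that contains $I$. Then $\sigma_J+|J|\le\sigma_I<\sigma_J+2|J|$. By induction, the blocks of all epochs strictly containing $I$ are complete at time $\sigma_I$. Every $p\in X_I$ satisfies one of the following:

- it was inserted during $(\sigma_J,\sigma_I]$;
- it belongs to $V_J$;
- it was held at time $\sigma_J$ by $J$ or by an epoch containing $J$.

In the last case $p$ is no longer held, so it depends on a point deleted during $(\sigma_J,\sigma_I]$. By (P5), the three cases give $\tilde O(|I|)$ possible members of $X_I$, which can be listed in that much time. Each can be tested for membership in $\tilde O(1)$ time, using (P5) and the recorded deletion times.

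By (T2) and Lemma 4, the rest of the construction also takes $\tilde O(|I|)$ time. Spread the work evenly over the updates in $(\sigma_I,\sigma_I+|I|]$. Only one block per level is under construction at any time. ∎

**A stable kernel for one epoch.** Fix an epoch $I_0$ of level $0$. Let $I_0\subset I_1\subset\dots\subset I_L$ be the epochs containing it, and put $t_0=\sigma_{I_0}$. A point is *covered at level $i$* if $I_i$ holds it at time $t_0$. The definitions give three facts.

- **(C1)** A point of $X_{I_i}$ is not covered at any level above $i$. In particular, no point is covered at two levels.
- **(C2)** Every point of $P_{t_0}\setminus V_{I_0}$ is covered.
- **(C3)** If $p$ is covered at level $i$, then so are its parents in the block of $I_i$. Indeed, $p$ depends on everything on which they depend.

From here on, the parents and guards of a covered point are those in the block that covers it. By (C1), (C3), and (P2), *each point has $O(1)$ covered children over all levels together.* By (P3), each point guards at most $w=O(\sqrt s\,\ell^3)$ covered roots.

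We process the updates from time $t_0$ to the end of $I_0$, and *select* points as we go. A selection is never undone. The kernel consists of the selected points that are alive.

For a point $b$ of the level-$0$ grid, a *candidate* is an alive, unselected point $p$ that is covered at level $0$ and has $b\in E(p)$. To *refill* $b$, select a candidate of minimum score at $b$ and call it $\varphi(b)$. If there is no candidate, $\varphi(b)$ becomes undefined. The map $\varphi$ is injective, because candidates are unselected.

*Initialization.* Select all of $V_{I_0}$, and refill each grid point in turn. This selects $O(\tau)$ points in $\tilde O(\tau)$ time. Every covered root has *damage* zero.

*Insertion.* Select the new point.

*Deletion.* When $q$ is deleted, do the following.

1. Select all covered children of $q$.
2. Add $1$ to the damage of every unselected covered root guarded by $q$. Then, if some unselected covered root has positive damage, select one with the largest damage.
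3. If $q=\varphi(b)$ for some $b$, refill $b$.

An update selects $O(1)$ points. We store the positive damages in one balanced search tree, and the candidates of each grid point in another. A point is a candidate for at most $\Lambda=\tilde O(1)$ grid points, and whether it is covered can be tested by (P5). So an update takes $\tilde O(1)$ time.

The candidate sets only shrink, which gives the following invariant:
$$\text{if }p\text{ is a candidate for }b,\text{ then }\varphi(b)\text{ is defined, is alive, and }g_{\varphi(b)}(b)\le g_p(b).\tag{3}$$

**Lemma 6.** *If $C_2$ is large enough, then after each update every unselected covered point has a certificate whose members are all alive.*

*Proof.* All parents and guards of a covered point are alive at time $t_0$. For a point that is not a root, the claim follows from step 1. A root has $s$ disjoint certificates, so it suffices to show that its damage is less than $s$.

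Regard the damages as a vector, padded with infinitely many zeros, in which selected roots have value zero. A deletion adds at most $w$ in total and then resets a largest entry to zero. All other changes decrease entries.

Suppose that $M\le3\tau$ deletions have been processed. For $1\le j\le M+1$, let $A_j$ be the average of the $j$ largest entries after $M-j+1$ deletions. Thus $A_1$ is the current maximum and $A_{M+1}=0$.

For $j\le M$, consider deletion number $M-j+1$. Just before its reset, the entry being reset and the $j$ entries counted in $A_j$ have average at least $A_j$. Before that deletion, their sum was smaller by at most $w$. Hence $A_{j+1}\ge A_j-w/(j+1)$, and
$$A_1\le w\ln(3\tau+1)=O(\sqrt s\,\ell^4).$$
The implied constant does not depend on $C_2$. Since $s\ge C_2\ell^8$, we have $A_1<s$ for large $C_2$. ∎

**Lemma 7.** *At every time $t\in I_0$, the set $K$ of alive selected points is an $\varepsilon$-kernel of $P_t$.*

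*Proof.* Let $Q_i$ consist of $K$ and the alive points covered at levels at most $i$. Then $Q_{-1}=K$, and $Q_L=P_t$ by (C2). We compare $Q_i$ with $Q_{i-1}$.

Let $Y=X_{I_i}^\circ\cap P_t$. The points of $Y$ were alive at time $t_0$, so (C1) and (C2) give
$$Q_i\setminus Q_{i-1}\subseteq Y\subseteq Q_i .$$
If $Y$ is empty, then $Q_i=Q_{i-1}$. Otherwise, fix a point $b$ of the grid of $I_i$. We claim that $Y\cap Q_{i-1}$ contains a point minimizing the score at $b$ over $Y$.

Choose a minimizer $p\in Y$ of highest rank, and suppose that $p\notin Q_{i-1}$. Then $p$ is unselected and covered at level $i$. By Lemma 6, it has a certificate contained in $Y$. By (P4) and the choice of $p$, every member of this certificate has a strictly larger score at $b$. Therefore $b\in E(p)$. This forces $i=0$ and makes $p$ a candidate for $b$. By (3), the point $\varphi(b)\in Y\cap K$ is also a minimizer, which proves the claim.

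Lemma 1 and (2) now give
$$h(Q_i,u)-h(Q_{i-1},u)\le\delta_i\,\omega(X_{I_i}^\circ,u)\le2\delta_i\,\omega(P_t,u).$$
Summing over $i$ proves the lemma, because $2\sum_{i=0}^L\delta_i=\varepsilon$. ∎

**Changing epochs.** Each level-$0$ epoch $[T,T+\tau)$ selects $O(\tau)$ points in total. We *publish* and *withdraw* them gradually, on the following schedule.

- During $(T-2\tau,T-\tau]$, build the block and perform the initialization.
- During $(T-\tau,T]$, publish the initially selected points at a rate of $O(1)$ per update. Also process two logged updates per actual update, and publish the points that they select. At time $T$ the procedure has caught up, and everything selected is published.
- For the rest of the epoch, process updates as they arrive and publish selected points at once.
- During $(T+\tau,T+2\tau]$, withdraw the published points at a rate of $O(1)$ per update.

The output is the set of alive points currently published by at least one epoch. It is a subset of $P_t$ that contains the kernel of Lemma 7, so it is an $\varepsilon$-kernel. Only $O(1)$ epochs contribute to it at any time. Hence it has size $O(\tau)$ and changes by $O(1)$ points per update. Together with Lemma 5, this proves the following.

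**Lemma 8.** *Given an upper bound $n$ on the number of points, a stable $\varepsilon$-kernel of size $O(1/\varepsilon^{(d-1)/2})$ can be maintained deterministically in $\log^{O(1)}(n/\varepsilon)$ worst-case time per update.*

**Combining the modules.** Agarwal, Phillips, and Yu show that a stable $\varepsilon$-kernel of size $O(1/\varepsilon^{d-1})$ can be maintained in $O(\log n+\log(1/\varepsilon))$ worst-case time per update. This is the intermediate kernel $\mathcal K_2$ at the end of Section 2 of [2].

Use their structure to maintain a stable $(\varepsilon/2)$-kernel $K'$ of $P$. Then use Lemma 8 to maintain a stable $(\varepsilon/2)$-kernel $K$ of $K'$. The input of the second structure has a size bound $O(1/\varepsilon^{d-1})$ that is known in advance, so each of its updates takes $\log^{O(1)}(1/\varepsilon)$ time.

An update of $P$ causes $O(1)$ updates of $K'$, and hence $O(1)$ changes in $K$. Since $\omega(K',u)\le\omega(P,u)$, the two errors add up to at most $\varepsilon\,\omega(P,u)$. This proves Theorem 1. ∎

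### 3.1 Remarks

1. The result also gives a static construction in $O(n\log^{O(1)}(1/\varepsilon))$ time. First reduce the input to $O(\min\{n,1/\varepsilon^{d-1}\})$ points with the grid method of [1], and then insert these points into the structure of Lemma 8. When $n$ is close to $1/\varepsilon^{(d-1)/2}$, this replaces the factor $1/\varepsilon^\alpha$ of [3] by a polylogarithmic one.

2. The size and the number of changes in Theorem 1 are optimal up to constant factors. We do not claim this for the update time. The exponent $c$ depends on $d$, through lattice-point counting among other steps, and we have not tried to minimize it. The update time is $O(\log n)$ whenever $\log(1/\varepsilon)=O(\log^{1/c}n)$. Whether $O(\log n)$ is achievable for all $\varepsilon$ remains open.
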